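\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\edge}{\overset{e}{\leftrightarrow}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Homogenization of stiff inclusions\\ through adapted coordinates}
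\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of G\'erard-Varet and Girodroux-Lavigne on the homogenization of a conductor containing stationary random inclusions of infinite conductivity. The test functions are smooth functions of coordinates that are constant on every inclusion, so that no current has to be extended inside the inclusions. The argument needs only the weaker of their two network assumptions, which answers a question they left open.
\end{abstract}

\section{Introduction}

Stochastic homogenization of the equation $-\dv(A(x/\eps)\na u)=f$ is well understood when the conductivity $A$ is bounded from above and below. This paper is about a medium for which the upper bound fails: the conductivity is infinite on a random closed set $F\subset\R^3$, whose components are called \emph{stiff inclusions}, and equals $1$ elsewhere. Let $U$ be a bounded domain, and let $F^\eps$ collect the components of $\eps F$ that lie well inside $U$. The electric potential solves
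\begin{equation}\label{system}
\left\{
\begin{aligned}
-\Delta u^\eps&=f &&\text{in } U\setminus F^\eps,\\
\na u^\eps&=0 &&\text{in } F^\eps,\\
u^\eps&=0 &&\text{on } \pa U,\\
\textstyle\int_{\pa I^\eps}\pa_\nu u^\eps&=0 &&\text{for each component $I^\eps$ of $F^\eps$}.
\end{aligned}
\right.
\end{equation}
One expects $u^\eps$ to converge to the solution of
\begin{equation}\label{target}
-\dv(A^0\na u^0)=(1-\lambda)f \ \text{ in } U,\qquad u^0=0 \ \text{ on } \pa U,
\end{equation}
where $\lambda$ is the volume fraction of $F$ and $A^0$ is a constant matrix. Some assumption is needed, because a gap of width $h$ between two curved inclusions has conductance of order $|\ln h|$, see \cite{Keller}. Chains of narrow gaps may therefore make $A^0$ infinite.

\medskip\noindent
Zhikov proved convergence for random balls whose gap conductances have finite mean \cite[Chapter 8]{JKO}. G\'erard-Varet and Girodroux-Lavigne \cite{GG}, drawing on the network approximation \cite{BKN}, replaced this condition by bounds on a discrete energy attached to the graph of the gaps. They showed that $A^0$ exists under a first bound (H1), and that homogenization holds under a stronger bound (H2). The latter may be checked on a \emph{short} of $F$, that is, after some gaps have been filled. They asked whether (H1) is enough. In related work, Duerinckx \cite{D} carried Zhikov's method over to Stokes flows, and Duerinckx and Gloria \cite{DG} treated Stokes flows and elasticity, including the scalar case, by $\Gamma$-convergence. The approach of \cite{DG} requires clusters of close inclusions to be bounded, which (H2) does not. We know of no other proof of the theorem of \cite{GG} than the original one.

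\medskip\noindent
That proof follows Zhikov in extending the current $\na u^\eps$ inside the inclusions with prescribed divergence. This takes an extension theorem for arbitrary $W^{1,s}$ data, bounds on Poincar\'e constants and Helmholtz projectors in terms of the diameters, and a div-curl argument below $L^2$. Shorts call for a further approximation and elliptic estimates in the filled gaps.

\medskip\noindent
Our aim is to show that all of this can be replaced by the chain rule. If a map $w^\eps:U\to\R^3$ is constant on each inclusion, then so is any function of $w^\eps$. Given $\varphi\in C_c^\infty(U)$ and a cut-off $\zeta$ equal to $1$ near its support, we test \eqref{system} with
\begin{equation}\label{test}
v^\eps=\zeta(W^\eps)\,\varphi(w^\eps).
\end{equation}
Both $w^\eps$ and $W^\eps$ are constant on the inclusions and tend to the identity, but their roles differ.
\begin{itemize}
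\item The maps $w^\eps$ are the harmonic coordinates. They produce the matrix $A^0$, but ignore the boundary condition.
\item The maps $W^\eps$ need not solve any equation, but equal the identity near $\pa U$. They come from (H1), and leave no trace in the limit because $\varphi\na\zeta=0$.
\end{itemize}
The geometry is used only to extend affine functions from the inclusions, by an explicit formula. Shorts need no argument, since a function that is locally constant on a larger set is locally constant on $F$.

\medskip\noindent
Several ingredients are borrowed. The general scheme is the method of oscillating test functions \cite{MT}. Harmonic coordinates go back to Kozlov \cite{Kozlov}, and composing smooth functions with them is a known device in numerical homogenization \cite{AB,OZ}. Lemma \ref{lem_w} is Zhikov's dual construction, also used in \cite{GG}. Proposition \ref{prop_ext} is a form of \cite[Proposition 3.1]{GG}, proved here with Shepard's interpolation formula \cite{Shepard,FN}, and the two short computations of Section \ref{sec_disc} come from \cite[Section 5]{GG}. What we add is the product \eqref{test} and the construction of $W^\eps$ by duality. The only facts from homogenization theory used without proof are the ergodic theorem and Weyl's decomposition.

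\medskip\noindent
Section \ref{sec_stat} gives the setting and the results. In Section \ref{sec_prel} we turn (H1) into an inequality for stationary currents. In Section \ref{sec_proof} we deduce homogenization from this inequality. Section \ref{sec_disc} derives (H1) from (H2) and from a bound on clusters, and the appendix estimates one integral.

\section{Statements of the main results}\label{sec_stat}

The setting is that of \cite[Section 2]{GG}.

\subsection{Reminder on stationary fields}

Let $(\Omega,\mathcal A,\PP)$ be a probability space with a measurable, measure preserving and ergodic action $(\tau_y)_{y\in\R^3}$ of $\R^3$. For a random variable $g$, we write
$$[g](y)=g(\tau_y\omega),\qquad [g]_\eps(x)=g(\tau_{x/\eps}\omega),$$
leaving $\omega$ implicit. Let $\mD$ be the space of those $Z\in L^2(\Omega)^3$ for which there is $h\in L^2(\Omega)$ with $\dv[Z]=[h]$ almost surely, in the sense of distributions. We then write $\dv Z=h$. For $\xi\in\R^3$, let
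$$\mS_\xi=\{Z\in\mD:\ \dv Z=0,\ \E Z=\xi\}=\xi+\mS_0 .$$
We use two classical facts, see \cite[Chapter 7]{JKO}.
\begin{itemize}
\item \emph{Ergodic theorem.} If $g\in L^q(\Omega)$ with $1\le q<\infty$, then almost surely $[g]_\eps\to\E g$ weakly in $L^q_{loc}(\R^3)$ as $\eps\to0$.
\item \emph{Weyl's decomposition.} If $P\in L^2(\Omega)^3$ is orthogonal to $\mS_0$, then almost surely $[P]$ is the gradient of a function in $H^1_{loc}(\R^3)$.
\end{itemize}
A \emph{stationary closed set} is a random closed set with $F(\tau_y\omega)=F(\omega)-y$. We put
$$\mF=\{\omega:0\in F(\omega)\},\qquad \lambda=\PP(\mF),\qquad \chi=1_{\Omega\setminus\mF},$$
so that $[1_\mF]_\eps=1_{\eps F}$.

\subsection{Geometry of the inclusions}

Let $\CC(F)$ be the set of connected components of $F$, the inclusions. We denote by $x_I$ the center of mass of $I\in\CC(F)$, and by $I_{y,F}$ the inclusion containing $y$, which is empty if $y\notin F$.

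\begin{definition}[Admissible set]
A stationary closed set $F$ is admissible if there are deterministic constants $r_0,\delta,a,n_0>0$ for which the following holds almost surely.
\begin{itemize}
\item[(G1)] Each inclusion is the closure of a bounded $C^2$ domain with interior and exterior ball conditions of radius $r_0$.
\item[(G2)] For each inclusion $I$, the set $\{x\in I:\dist(x,F\setminus I)\le\delta\}$ has at most $n_0$ components $I_\alpha$. Each piece $I_\alpha$ is within distance $2\delta$ of at most one other piece $J_\beta$. For such a pair, at distance $h$, there are Euclidean coordinates $(x',x_3)\in\R^2\times\R$ in which
$$I_\alpha\subset\{x_3\ge h/2+a|x'|^2\},\qquad J_\beta\subset\{x_3\le -h/2-a|x'|^2\}.$$
\end{itemize}
\end{definition}

\noindent
By (G1), every point of an inclusion lies in a closed ball of radius $r_0$ contained in that inclusion. In particular $|I|$ and $\diam(I)$ are bounded from below.

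\subsection{Multigraph and shorts}

The multigraph of $F$ has the inclusions as nodes. Two pieces $I_\alpha$, $J_\beta$ with $I\ne J$ and $\dist(I_\alpha,J_\beta)\le\delta$ define an edge $e$, namely the shortest segment between them. We write $I\edge J$, and give $e$ the weight $\mu_e=\big|\ln|e|\big|$, where $|e|$ is its length. A node has at most $n_0$ edges. A \emph{cluster} is the union of the inclusions in a connected component of the multigraph, and $C_{y,F}$ is the cluster containing $y$ (empty if $y\notin F$).

\medskip\noindent
Let $Q_N=(-N,N)^3$, and let $F_N$ be the union of the finitely many inclusions contained in $Q_N$. Its multigraph consists of these inclusions and the edges between them. For real numbers $u_I$ and $b_{IJe}$, indexed by $I,J\in\CC(F_N)$ and $I\edge J$, the discrete energy is
\begin{equation}\label{energy}
\mE(F_N,\{u_I\},\{b_{IJe}\})=\sum_{I,J}\sum_{e:\,I\edge J}\mu_e\,|b_{IJe}-b_{JIe}+u_I-u_J|^2+\sum_I|I|\,|u_I|^2 .
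\end{equation}
An \emph{admissible short} of $F$ is an admissible set $F'\supset F$ obtained by filling some of the gaps, see \cite[Definition 2.8]{GG}. We only use that $F'$ is admissible and contains $F$.

\subsection{Homogenization results}

Fix a bounded domain $U$, a number $\delta_0>0$ and $f\in L^{6/5}(U)$. Set
\begin{equation}\label{Feps}
F^\eps=\bigcup\big\{\eps I:\ I\in\CC(F),\ \eps I\subset U,\ \dist(\eps I,\pa U)>\delta_0\eps\big\},
\end{equation}
and $\mH^\eps=\{v\in H^1_0(U):\na v=0\text{ a.e. in }F^\eps\}$. The solution of \eqref{system} is the unique $u^\eps\in\mH^\eps$ such that
\begin{equation}\label{weak}
\int_U\na u^\eps\cdot\na v=\int_{U\setminus F^\eps}fv\qquad\text{for all } v\in\mH^\eps .
\end{equation}
The choice $v=u^\eps$ shows that $u^\eps$ is bounded in $H^1_0(U)$. The effective resistance is the symmetric matrix $B^0$ given, as in \cite[(4.1)]{GG}, by
\begin{equation}\label{B0}
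B^0\xi\cdot\xi=\inf_{Z\in\mS_\xi}\E\big(\chi|Z|^2\big).
\end{equation}

\medskip\noindent
An admissible set $F$ satisfies (H1) if, for each $\xi\in\R^3$, almost surely,
\begin{equation}\label{H1}\tag{H1}
\limsup_{N\to\infty}\ \inf_{\{u_I\}}\frac1{|Q_N|}\,\mE(F_N,\{u_I\},\{b_{IJe}=\xi\cdot x_I\})<\infty .
\end{equation}
It satisfies (H2) with exponent $s$ if, almost surely, there is $M<\infty$ such that for all large $N$ and all families $\{b_{IJe}\}$,
\begin{equation}\label{H2}\tag{H2}
\inf_{\{u_I\}}\frac1{|Q_N|}\,\mE(F_N,\{u_I\},\{b_{IJe}\})\le M\Big(\frac1{|Q_N|}\sum_{I,J}\sum_{e:\,I\edge J}|b_{IJe}|^s\Big)^{2/s}.
\end{equation}

\begin{theorem}[Homogenization]\label{thm}
Let $F$ and $F'$ be admissible sets with $F\subset F'$ almost surely. Assume one of the following:
\begin{itemize}
\item[(a)] $F'$ satisfies \eqref{H1}, and $\E\diam(I_{0,F'})^2<\infty$;
\item[(b)] $F'$ satisfies \eqref{H2} for some $s\in[2,\infty)$, and $\E\diam(I_{0,F'})^s<\infty$.
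\end{itemize}
Then the matrix $B^0$ of $F$ is positive definite. Almost surely, $u^\eps$ converges weakly in $H^1_0(U)$, as $\eps\to0$, to the solution $u^0$ of \eqref{target} with $A^0=(B^0)^{-1}$.
\end{theorem}

\noindent
We make four comments.

\medskip\noindent
i) The main theorem of \cite{GG}, Theorem 2.12 there, is case (b) with $F'$ an admissible short, with $3<s<6$ (or $3<s<\infty$ if $F'=F$), and with a moment of some order $p(s)$ on the diameter. It follows in full, with $p(s)=s$.

\medskip\noindent
ii) Case (a) with $F'=F$ has exactly the hypotheses under which $A^0$ is constructed in \cite[Proposition 2.11]{GG}, so it answers the question raised after that proposition. It also contains Zhikov's theorem in the form \cite[Theorem 2.9]{GG}: take $u_I=0$ in \eqref{H1}.

\medskip\noindent
iii) The method is scalar. A nonlinear function of a rigid motion is not rigid in general, so we obtain nothing on the systems studied in \cite{D,DG}.

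\medskip\noindent
iv) The high moment required of clusters in \cite[Corollary 2.14]{GG} drops to a second moment:

\begin{corollary}\label{cor}
If $F$ is admissible and $\E\diam(C_{0,F})^2<\infty$, the conclusions of Theorem \ref{thm} hold.
\end{corollary}

\section{Preliminary estimates}\label{sec_prel}

In this section $F$ is any admissible set.

\subsection{Consequences of the ergodic theorem}

\begin{lemma}\label{lem_erg}
Let $g\in L^q(\Omega)$ with $1\le q<\infty$, and allow $\delta_0\ge0$ in \eqref{Feps}. Almost surely, as $\eps\to0$:
\begin{itemize}
\item[i)] $c^\eps[g]_\eps\to0$ in $L^q(U)$, for every family $c^\eps$ that is bounded in $L^\infty(U)$ and tends to $0$ in measure;
\item[ii)] $1_{F^\eps}[g]_\eps\to\E(1_\mF\,g)$ weakly in $L^q(U)$.
\end{itemize}
\end{lemma}

\begin{proof}
For each integer $R$,
$$\|c^\eps[g]_\eps\|_{L^q(U)}\le R\,\|c^\eps\|_{L^q(U)}+\|c^\eps\|_{L^\infty(U)}\,\|[g1_{|g|>R}]_\eps\|_{L^q(U)} .$$
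By the ergodic theorem, the upper limit of the right-hand side is at most $C\|g1_{|g|>R}\|_{L^q(\Omega)}$. Letting $R\to\infty$ gives i).

If $x\in(U\cap\eps F)\setminus F^\eps$, then $\dist(x,\pa U)\le(R+\delta_0)\eps$ or $\diam(I_{x/\eps,F})>R$. Hence
$$\limsup_{\eps\to0}|(U\cap\eps F)\setminus F^\eps|\le|U|\,\PP\big(\diam(I_{0,F})>R\big),$$
which tends to $0$ as $R\to\infty$. By i), we may thus replace $1_{F^\eps}[g]_\eps$ by $1_{\eps F}[g]_\eps=[1_\mF\,g]_\eps$, and ii) follows from the ergodic theorem.
\end{proof}

\noindent
Taking $U=Q_1$, $\delta_0=0$ and $\eps=1/N$, we get for $g\in L^1(\Omega)$, almost surely,
\begin{equation}\label{avg}
\frac1{|Q_N|}\int_{F_N}[g]\longrightarrow\E(1_\mF\,g).
\end{equation}
In particular, if $\E\diam(I_{0,F})^p<\infty$, then almost surely
\begin{equation}\label{diam}
\sum_{I\in\CC(F_N)}|I|\diam(I)^p=O(|Q_N|).
\end{equation}

\subsection{Extension outside the inclusions}

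Let $\rho=\min(r_0,\delta/2,1/4)$. For an inclusion $I$, put $d_I=\dist(\cdot,I)$ and $V_I=\{d_I<\rho\}$. If $x\in V_I$, then $I\cap B(x,3r_0)$ contains a ball of radius $r_0$. Thus
$$1_{V_I}(x)\le\frac{|I\cap B(x,3r_0)|}{|B(0,r_0)|}.$$
Summing over $I$, or integrating in $x$, we find
\begin{equation}\label{overlap}
\sum_I1_{V_I}\le27,\qquad|V_I|\le27\,|I| .
\end{equation}
The weights $\mu_e$ enter through the following bound, proved in Appendix \ref{app}: for $I\ne J$,
\begin{equation}\label{gap}
\int_{V_I\cap V_J}\frac{dx}{(d_I+d_J)^2}\le C\sum_{e:\,I\edge J}\mu_e .
\end{equation}

\begin{proposition}\label{prop_ext}
Let $|\xi|=1$, and let $\{u_I\}$ be any family indexed by $\CC(F_N)$. There is a Lipschitz function $\phi$, supported in $Q_{N+1}$, such that $\na\phi=\xi$ a.e. in $F_N$ and
$$\|\phi\|_{H^1(\R^3)}^2\le C\,\mE(F_N,\{u_I\},\{\xi\cdot x_I\})+C\sum_{I\in\CC(F_N)}|I|\diam(I)^2 ,$$
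where $C$ depends only on $r_0$, $\delta$ and $a$.
\end{proposition}

\begin{proof}
All indices run over $\CC(F_N)$. Let $\ell_I(x)=\xi\cdot(x-x_I)-u_I$. Define $\phi=\ell_I$ on $I$, and outside $F_N$,
$$\phi=\frac1S\sum_Ik_I\ell_I,\qquad k_I=\Big(\frac\rho{d_I}-1\Big)_+,\qquad S=1+\sum_Ik_I .$$
Then $\phi$ vanishes outside $\bigcup_IV_I$. For each $I$, we have outside $F_N$
\begin{equation}\label{identity}
\ell_I-\phi=\frac1S\Big(\ell_I+\sum_{J\ne I}k_J(\ell_I-\ell_J)\Big).
\end{equation}
Near $I$ the bracket is Lipschitz, and so is $1/S=d_I/(\rho+d_I\sum_{J\neq I}k_J)$, which vanishes on $I$. Hence $\phi$ is Lipschitz on $\R^3$. Differentiating $S\phi=\sum_Ik_I\ell_I$ and using \eqref{identity}, we get outside $F_N$
$$\na\phi=\sum_I\frac{k_I}S\,\xi+\sum_I\frac{\na k_I}{S^2}\Big(\ell_I+\sum_{J\ne I}k_J(\ell_I-\ell_J)\Big).$$
From $|\na k_I|\le\rho\,d_I^{-2}1_{V_I}$, $S\ge\rho/d_I$ and $k_J\le\min(S,\rho/d_J)1_{V_J}$, it follows that
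$$\frac{|\na k_I|}{S^2}\le\frac{1_{V_I}}\rho,\qquad \frac{k_J|\na k_I|}{S^2}\le1_{V_I\cap V_J}\min\Big(\frac1{d_I},\frac1{d_J}\Big).$$
Therefore, almost everywhere in $\R^3$,
$$|\phi|+|\na\phi|\le C\sum_I1_{V_I}\big(1+|\ell_I|\big)+2\sum_{I\ne J}1_{V_I\cap V_J}\frac{|\ell_I-\ell_J|}{d_I+d_J}.$$
On $V_I$ we have $1+|\ell_I|\le|u_I|+C\diam(I)$. The difference $\ell_J-\ell_I$ is the constant $\xi\cdot x_I-\xi\cdot x_J+u_I-u_J$ that appears in the energy. It remains to square and integrate, using \eqref{overlap} and \eqref{gap}.
\end{proof}

\subsection{A bound on the mean current}

For $Z\in\mD$, let
$$\|Z\|_F^2=\E\big(\chi|Z|^2+|\dv Z|^2\big).$$
The next inequality is all that we retain from the network assumptions.

\begin{proposition}\label{prop_current}
If $F$ satisfies \eqref{H1} and $\E\diam(I_{0,F})^2<\infty$, there is $K<\infty$ such that
\begin{equation}\label{current}
|\E Z|\le K\,\|Z\|_F\qquad\text{for all } Z\in\mD .
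\end{equation}
\end{proposition}

\begin{proof}
Let $\xi$ be one of the basis vectors $\eb_1,\eb_2,\eb_3$. By \eqref{H1} and \eqref{diam}, Proposition \ref{prop_ext} provides, for almost every $\omega$, functions $\phi_N$ such that
\begin{equation}\label{boundM}
\limsup_{N\to\infty}|Q_N|^{-1}\|\phi_N\|^2_{H^1(\R^3)}\le M^2
\end{equation}
for some integer $M=M(\omega)$. Since there are countably many integers, we can fix $M$ such that the set of those $\omega$ for which \eqref{boundM} holds is not contained in a null set.

Let $Z\in\mD$. Almost surely $\int\na\phi_N\cdot[Z]=-\int\phi_N[\dv Z]$. As $\na\phi_N=\xi$ in $F_N$, this gives
$$\Big|\int_{F_N}\xi\cdot[Z]\Big|\le\|\phi_N\|_{H^1(\R^3)}\Big(\int_{Q_{N+1}\setminus F_N}|[Z]|^2+\int_{Q_{N+1}}|[\dv Z]|^2\Big)^{1/2}.$$
After division by $|Q_N|$, the three integrals converge almost surely, by \eqref{avg} and the ergodic theorem. In particular they converge for some $\omega$ satisfying \eqref{boundM}, and we obtain $|\xi\cdot\E(1_\mF Z)|\le M\|Z\|_F$. Since also $|\E(\chi Z)|\le\|Z\|_F$, the result follows.
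\end{proof}

\section{Proof of the main result under (H1)}\label{sec_proof}

We assume (a). Proposition \ref{prop_current} applies to $F'$, and $\|Z\|_{F'}\le\|Z\|_F$ because $F\subset F'$. So \eqref{current} holds for $F$, and $F'$ plays no further part.

\begin{definition}[Adapted coordinates]
For a fixed $\omega$, maps $w^\eps\in H^1(U)^3$ are called adapted coordinates if
\begin{itemize}
\item[(C1)] $\na w^\eps=0$ a.e. in $F^\eps$;
\item[(C2)] $w^\eps$ tends to the identity map in $L^2(U)^3$;
\item[(C3)] $c^\eps\na w^\eps\to0$ in $L^2(U)$ whenever $c^\eps$ is bounded in $L^\infty(U)$ and tends to $0$ in measure.
\end{itemize}
\end{definition}

\noindent
By Lemma \ref{lem_erg}, (C3) holds almost surely if $|\na w^\eps|\le[g]_\eps$ for some $g\in L^2(\Omega)$.

\subsection{The homogenized matrix and harmonic coordinates}

Applied to $Z\in\mS_\xi$, inequality \eqref{current} gives $|\xi|^2\le K^2B^0\xi\cdot\xi$. Thus $B^0$ is positive definite and $A^0=(B^0)^{-1}$ is well defined.

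\begin{lemma}\label{lem_w}
Almost surely, there are adapted coordinates $w^\eps$ with the following property. If $u^\eps\to u$ weakly in $H^1_0(U)$ along a sequence $\eps\to0$, then along that sequence
\begin{equation}\label{divcurl}
\int_U\psi\,\na u^\eps\cdot\na w_i^\eps\longrightarrow\int_U\psi\,\na u\cdot A^0\eb_i\qquad\text{for all }\psi\in C_c^\infty(U),\ i=1,2,3 .
\end{equation}
\end{lemma}

\begin{proof}
Let $R_\xi$ be the orthogonal projection of $\chi\xi$ onto $(\chi\mS_0)^\perp$ in $L^2(\Omega)^3$. It is linear in $\xi$, and it is the element of least norm in the closure of $\chi\mS_\xi$. In particular $R_\xi$ vanishes on $\mF$, so it is orthogonal to $\mS_0$. Polarizing \eqref{B0}, we find
$$B^0\xi\cdot\xi'=\E(R_\xi\cdot R_{\xi'})=\E(R_\xi\cdot\chi\xi')=(\E R_\xi)\cdot\xi' .$$
Hence $P_i=R_{A^0\eb_i}$ has mean $\eb_i$.

Let $B$ be a ball containing $U$. By Weyl's decomposition, there is almost surely $w_i^\eps\in H^1(B)$ with $\na w_i^\eps=[P_i]_\eps$ and $\int_B(w_i^\eps-x_i)=0$. Then (C1) and (C3) hold. By the ergodic theorem $\na w_i^\eps\to\eb_i$ weakly in $L^2(B)$, so (C2) follows from Rellich's theorem.

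Now let $Z\in\mS_{A^0\eb_i}$. The field $[Z]_\eps$ is divergence free and tends weakly to $A^0\eb_i$, while $u^\eps\to u$ strongly in $L^2(U)$. Therefore
$$\int_U\psi\,\na u^\eps\cdot[Z]_\eps=-\int_Uu^\eps\,\na\psi\cdot[Z]_\eps\longrightarrow-\int_Uu\,\na\psi\cdot A^0\eb_i=\int_U\psi\,\na u\cdot A^0\eb_i .$$
Moreover $\na u^\eps$ is bounded in $L^2(U)$ and vanishes in $F^\eps$. By Lemma \ref{lem_erg} ii),
$$\limsup_{\eps\to0}\Big|\int_U\psi\,\na u^\eps\cdot[P_i-Z]_\eps\Big|^2\le C\lim_{\eps\to0}\int_{U\setminus F^\eps}|[P_i-Z]_\eps|^2=C\,|U|\,\E|P_i-\chi Z|^2 ,$$
with $C$ independent of $Z$. To conclude, let $Z$ run through a fixed sequence in $\mS_{A^0\eb_i}$ such that $\chi Z\to P_i$. Only countably many null sets are discarded, and they depend neither on $\psi$ nor on the sequence $\eps\to0$.
\end{proof}

\subsection{Coordinates that fix the boundary}

So far \eqref{current} has been used only for divergence-free fields. Its full strength yields a potential that is itself stationary and square integrable. Such a potential can be cut off in a layer of width $\eps$.

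\begin{lemma}\label{lem_W}
Almost surely, there are adapted coordinates $W^\eps$ such that each $W^\eps$ is the identity outside a compact subset of $U$.
\end{lemma}

\begin{proof}
By \eqref{current}, $\eb_i\cdot\E Z$ is a bounded linear function of the pair $(\chi Z,\dv Z)$, which ranges over a subspace of the Hilbert space $\chi L^2(\Omega)^3\times L^2(\Omega)$. The Riesz theorem gives $G_i\in L^2(\Omega)^3$, vanishing on $\mF$, and $\Phi_i\in L^2(\Omega)$ such that
\begin{equation}\label{riesz}
\E\big((G_i-\eb_i)\cdot Z+\Phi_i\dv Z\big)=0\qquad\text{for all } Z\in\mD .
\end{equation}
This is the weak form of the identity
\begin{equation}\label{gradPhi}
\na[\Phi_i]=[G_i]-\eb_i\qquad\text{almost surely}.
\end{equation}
Indeed, take $g\in L^\infty(\Omega)$, $\eta\in C_c^\infty(\R^3)^3$ and $Z(\omega)=\int g(\tau_{-y}\omega)\eta(y)\,dy$. Then $[Z]=[g]*\eta$, so $Z\in\mD$ and $[\dv Z]=[g]*\dv\eta$. By invariance of $\PP$, \eqref{riesz} becomes
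$$\E\Big(g\int_{\R^3}\big(([G_i]-\eb_i)\cdot\eta+[\Phi_i]\dv\eta\big)\Big)=0 .$$
As $g$ is arbitrary, the inner integral vanishes almost surely. A countable dense family of fields $\eta$ then gives \eqref{gradPhi}.

Let $\theta^\eps:U\to[0,1]$ be a Lipschitz function with compact support, equal to $1$ where $\dist(\cdot,\pa U)>\delta_0\eps$, and such that $\eps|\na\theta^\eps|\le2/\delta_0$. Set
$$W_i^\eps=x_i+\eps\,\theta^\eps[\Phi_i]_\eps,\qquad\text{so that}\qquad\na W_i^\eps=(1-\theta^\eps)\eb_i+\theta^\eps[G_i]_\eps+\eps[\Phi_i]_\eps\na\theta^\eps .$$
Property (C1) holds because $\theta^\eps=1$ near $F^\eps$ and $G_i=0$ on $\mF$. Property (C2) holds because $[\Phi_i]_\eps$ stays bounded in $L^2(U)$ as $\eps\to0$. Finally $|\na W_i^\eps|\le\big[1+|G_i|+2|\Phi_i|/\delta_0\big]_\eps$, which gives (C3).
\end{proof}

\subsection{Homogenization -- Theorem \ref{thm}, case (a)}

Fix $\omega$ for which Lemmas \ref{lem_w} and \ref{lem_W} hold, and for which $1_{F^\eps}\to\lambda$ weakly in $L^6(U)$ (Lemma \ref{lem_erg} with $g=1$). Let $u$ be the weak limit of $u^\eps$ in $H^1_0(U)$ along some sequence $\eps\to0$. Since $u^\eps$ is bounded and \eqref{target} has a unique solution, it suffices to show that $u$ solves \eqref{target}.

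\medskip\noindent
Let $\varphi\in C_c^\infty(U)$, and choose $\zeta\in C_c^\infty(U)$ equal to $1$ near the support of $\varphi$. Extend both by zero to $\R^3$, and set $v^\eps=\zeta(W^\eps)\varphi(w^\eps)$. By the chain rule, $v^\eps\in H^1(U)$ and
$$\na v^\eps=\sum_i\zeta(W^\eps)\,\pa_i\varphi(w^\eps)\,\na w_i^\eps+\sum_i\varphi(w^\eps)\,\pa_i\zeta(W^\eps)\,\na W_i^\eps .$$
This gradient vanishes in $F^\eps$ by (C1), and $\zeta(W^\eps)$ has compact support in $U$ by Lemma \ref{lem_W}. Hence $v^\eps\in\mH^\eps$.

\medskip\noindent
The following functions are uniformly bounded, and by (C2) they converge in measure:
$$v^\eps\to\zeta\varphi=\varphi,\qquad\zeta(W^\eps)\,\pa_i\varphi(w^\eps)\to\zeta\,\pa_i\varphi=\pa_i\varphi,\qquad\varphi(w^\eps)\,\pa_i\zeta(W^\eps)\to\varphi\,\pa_i\zeta=0 .$$
By dominated convergence and (C3), it follows that
$$fv^\eps\to f\varphi\ \text{ in } L^{6/5}(U),\qquad\na v^\eps-\sum_i\pa_i\varphi\,\na w_i^\eps\to0\ \text{ in } L^2(U).$$
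We take $v=v^\eps$ in \eqref{weak} and pass to the limit, using \eqref{divcurl} with $\psi=\pa_i\varphi$. We obtain
$$\int_U\na u\cdot A^0\na\varphi=(1-\lambda)\int_Uf\varphi ,$$
which is \eqref{target}. \qed

\section{Discussion of the assumptions}\label{sec_disc}

It remains to reduce case (b) and Corollary \ref{cor} to case (a). We follow \cite[Lemmas 5.7 and 5.3]{GG}. By homogeneity, it is enough to check \eqref{H1} for $|\xi|=1$.

\subsection{From (H2) to (H1) -- Theorem \ref{thm}, case (b)}

On the multigraph of $F'_N$, let $m_e$ be the midpoint of the edge $e$, and take $b_{IJe}=\xi\cdot(x_I-m_e)$. Then $b_{IJe}-b_{JIe}=\xi\cdot x_I-\xi\cdot x_J$, so the energies in \eqref{H1} and \eqref{H2} coincide. Each node has at most $n_0$ edges, and $|b_{IJe}|\le\diam(I)+\delta$, where $n_0$ and $\delta$ are the constants of $F'$. Since $|I|$ and $\diam(I)$ are bounded from below, \eqref{diam} gives almost surely
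$$\sum_{I,J}\sum_{e:\,I\edge J}|b_{IJe}|^s\le C\sum_{I\in\CC(F'_N)}|I|\diam(I)^s=O(|Q_N|).$$
So the right-hand side of \eqref{H2} stays bounded, and $F'$ satisfies \eqref{H1}. As $s\ge2$, assumption (a) holds. \qed

\subsection{Clusters with a second moment -- Corollary \ref{cor}}

Choose a point $x_{\mathcal C}$ in each cluster $\mathcal C$ of $F$, and put $u_I=\xi\cdot(x_{\mathcal C}-x_I)$ for $I\subset\mathcal C$. All edge terms of the energy vanish, and $|u_I|\le\diam(\mathcal C)$. Hence
$$\mE(F_N,\{u_I\},\{\xi\cdot x_I\})\le\int_{Q_N}\diam(C_{y,F})^2\,dy ,$$
which is almost surely $O(|Q_N|)$ by the ergodic theorem. Since $I_{0,F}\subset C_{0,F}$, assumption (a) holds with $F'=F$. \qed

\appendix
\section{The integral over a gap}\label{app}

We prove \eqref{gap}. On $V_I\cap V_J$, the function $h=d_I+d_J$ satisfies $0<h<\min(\delta,1/2)$. Let $0<t\le1/2$, and let $x\in V_I\cap V_J$ with $h(x)\le t$. Let $p\in I$ and $q\in J$ be nearest points to $x$. Then $|p-q|\le h(x)<\delta$. So $p$ and $q$ belong to pieces $I_\alpha$ and $J_\beta$, and these pieces define an edge $e$ with $|e|\le t$. In the coordinates that (G2) attaches to this edge,
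$$a|p'|^2\le p_3\le p_3-q_3\le t .$$
Since $|x-p|\le t$, the point $x$ lies in the cylinder $\{|x'|\le\sqrt{t/a}+t,\ |x_3|\le2t\}$, whose volume is at most $Ct^2$. Consequently
$$\big|\{x\in V_I\cap V_J:h(x)\le t\}\big|\le Ct^2\ \sharp\{e:I\edge J,\ |e|\le t\}.$$
Splitting the integral over the sets $\{2^{-n-1}<h\le2^{-n}\}$, $n\ge1$, we conclude that
$$\int_{V_I\cap V_J}\frac{dx}{h^2}\le4C\sum_{e:\,I\edge J}\sharp\{n\ge1:|e|\le2^{-n}\}\le\frac{4C}{\ln2}\sum_{e:\,I\edge J}\mu_e .$$
This is \eqref{gap}. \qed

\end{document}
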